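\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\eps}{\varepsilon}

\title{Smoothness of Navier-Stokes flows in terms of the bending and spreading of streamlines: the threshold $5/p+7/q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract:} Let $u$ be a suitable weak solution of the Navier-Stokes equations on $\R^3$, and let $G=|u\cdot\nabla u|/|u|^2$. This quantity depends only on the direction of $u$: it measures the curvature and the divergence of the streamlines. We prove that $u$ is smooth if $G\in L^p_tL^q_x$ on the region of large velocity, with $\frac5p+\frac7q\le2$. For the gradient of $u/|u|$, this replaces the spaces $L^4_tL^\infty_x$ and $L^\infty_tL^6_x$ given by Vasseur's criterion with $L^{5/2}_tL^\infty_x$ and $L^\infty_tL^{7/2}_x$. We also prove a scale invariant criterion, in which $G$ is integrated against the kinetic energy. Both ranges of exponents are optimal for Scheffer's Navier-Stokes inequality: for all other exponents we construct a solution of the inequality which satisfies the hypothesis and blows up.}

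\vskip0.2cm\noindent{\bf keywords:} Navier-Stokes, regularity criterion, streamlines, Navier-Stokes inequality

\section{Introduction}

We study the Navier-Stokes equations on $\R^3$,
\begin{gather}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=0,\label{NS}\\
\Div u=0,\qquad P=(-\Delta)^{-1}\Div\Div(u\otimes u).\label{pressure}
\end{gather}
Leray \cite{Leray} and Hopf \cite{Hopf} constructed global weak solutions in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ for all data of finite energy. Such a solution is smooth if it lies in $L^p_tL^q_x$ with $\frac2p+\frac3q\le1$. For $q>3$ this is the Prodi-Serrin criterion \cite{Prodi,Serrin}, and for $q=3$ it is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Conditions on the size of the vorticity or of $\nabla u$ were given in \cite{BKM,Veiga}. In the presence of a smooth force, singularities have recently been constructed \cite{OpenAI,LeiRen}.

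Other criteria restrict only the geometry of the flow. Constantin and Fefferman \cite{CF} assumed that the direction of the vorticity is Lipschitz where the vorticity is large. Lei, Ren and Tian \cite{LRT} assumed that it stays in a double cone, and remarked that the corresponding question for the velocity seems harder. For the direction of the velocity, $\xi=u/|u|$, the basic result is due to Vasseur \cite{Vasseur}: the solution is smooth if
\begin{equation}\label{vas}
F=\Div\xi\in L^p_tL^q_x,\qquad \frac2p+\frac3q\le\frac12 .
\end{equation}
Chan \cite{Chan} proposed to use regularity along the streamlines, and obtained smoothness from $|u\cdot\nabla F|\le A|u|^\gamma|F|$ with $0<\gamma<\frac13$. Chan and Yoneda \cite{CY} reached $\gamma=1$ under an additional supercritical bound on $u$. Guo, Ku\v cera and Skal\'ak \cite{GKS1,GKS2} gave criteria involving $\xi$, the flow of energy, and the derivatives of $u$, $|u|$ and $P$ along the streamlines. The range \eqref{vas} is far from the scale invariant line $\frac2p+\frac3q=1$. We know of no published result which enlarges it, even when $F$ is replaced by the whole gradient $\nabla\xi$.

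In this paper we determine what the energy method can deduce from one derivative along the streamlines. Let $\kappa=\xi\cdot\nabla\xi$ be their curvature vector. Incompressibility gives $u\cdot\nabla u=|u|^2(\kappa-F\xi)$, so that
\[
G:=\frac{|u\cdot\nabla u|}{|u|^2}=\big(|\kappa|^2+F^2\big)^{1/2}\le\sqrt2\,|\nabla\xi| .
\]
Thus $G$ depends on the pattern of the streamlines and not on the speed. For $M>0$ we write $G_M=G\chi_{\{|u|>M\}}$.

\begin{thm}\label{geometric}
Let $u$ be a suitable weak solution on $(0,T]\times\R^3$, $T<\infty$. Suppose that, for some $M>0$,
\begin{equation}\label{H1}
G_M\in L^p(0,T;L^q(\R^3)),
\end{equation}
where $\frac5p+\frac7q\le2$. Then $u$ is smooth on $(0,T]\times\R^3$.
\end{thm}

The end points $(p,q)=(\frac52,\infty)$ and $(\infty,\frac72)$ are included. Those of \eqref{vas} are $(4,\infty)$ and $(\infty,6)$. The price of the larger range is that the curvature is controlled together with $F$. If $G$ is integrated against the kinetic energy, we obtain the Prodi-Serrin condition of one space dimension.

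\begin{thm}\label{invariant}
The conclusion of Theorem \ref{geometric} also holds if \eqref{H1} is replaced by
\begin{equation}\label{H2}
\|G_M(t)\|_{L^m(|u(t)|^2dx)}\in L^p(0,T),
\end{equation}
where $1<m\le\infty$, $\frac2p+\frac1m\le1$ and $p\ge\frac52$.
\end{thm}

For $\frac2p+\frac1m=1$ and $1<m\le5$, this norm of $G$ is invariant under the scaling $\lambda u(\lambda^2t,\lambda x)$. Criteria of this kind are asked for at the end of \cite{Stepanov}. The case $m=2$ is a condition on $\xi\cdot\nabla u$, of the type studied in \cite{GKS2}. The range $m\le4$ needs only classical inequalities, while the corner $(p,m)=(\frac52,5)$ needs the geometric estimate behind Theorem \ref{geometric}.

By a suitable weak solution we mean a Leray-Hopf solution which satisfies the local energy inequality of Caffarelli, Kohn and Nirenberg \cite{CKN},
\begin{equation}\label{NSI}
\partial_t\frac{|u|^2}2+\Div\Big[\Big(\frac{|u|^2}2+P\Big)u\Big]\le\Delta\frac{|u|^2}2-|\nabla u|^2 .
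\end{equation}
Following Scheffer \cite{Scheffer}, one calls \eqref{pressure} and \eqref{NSI}, without \eqref{NS}, the Navier-Stokes inequality. The estimates in \cite{Vasseur,Chan} use only these two relations, and so do ours. We call $u$ a \emph{piecewise smooth solution} of the inequality on $[0,T)$ if there are times $0=t_0<t_1<\cdots$, tending to $T$, with the following properties. On each $[t_j,t_{j+1})$ the field $u$ satisfies \eqref{pressure} and \eqref{NSI}, and extends to an element of $C^1([t_j,t_{j+1}];H^l(\R^3))$ for every $l$. The speed $|u|$ is continuous across each $t_j$. Then \eqref{NSI} holds in the sense of distributions on $(0,T)\times\R^3$, and $u$ lies in the energy class.

\begin{prop}\label{bounded}
A piecewise smooth solution of the Navier-Stokes inequality on $[0,T)$ which satisfies the hypothesis on $G_M$ of Theorem \ref{geometric} or of Theorem \ref{invariant} belongs to $L^\infty(0,T;L^3)\cap L^3(0,T;L^9)$.
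\end{prop}

Our last theorem shows that neither range of exponents in this proposition can be enlarged. We write $x_h=(x_1,x_2)$ and $u_h=(u_1,u_2)$.

\begin{thm}\label{sharp}
Let $\frac25<c<\frac12$. There are $T,C>0$ and an axisymmetric piecewise smooth solution of the Navier-Stokes inequality on $[0,T)$ such that, with $\tau=T-t$ and $\ell=(1+|x_h|^2/\tau+x_3^2/\tau^{2c})^{1/2}$,
\begin{equation}\label{rates}
\frac1C\le\tau^{\frac32-2c}\,\ell^{\frac{15}8}|u|\le C,\qquad G\le\frac{C}{\tau^{c}\,\ell},\qquad |u_h|\le C\tau^{\frac{1-2c}4}|u| .
\end{equation}
In particular $\|u(t)\|_{L^3}\to\infty$ as $t\to T$. If $\frac5p+\frac7q>2$, then \eqref{H1} holds for a suitable $c$ and every $M$. If $\frac2p+\frac1m>1$ or $p<\frac52$, the same is true of \eqref{H2}.
\end{thm}

The solution is a collapsing slender jet. By \eqref{rates} its velocity lies in a double cone whose aperture tends to zero. So the velocity analogue of the theorem in \cite{LRT} is false for the Navier-Stokes inequality, however narrow the cone. We do not claim that the jet solves \eqref{NS}, and we do not know whether the two ranges are optimal for the equation itself. Theorem \ref{sharp} says that a larger range would need more than \eqref{pressure} and \eqref{NSI}.

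Let us deduce Theorems \ref{geometric} and \ref{invariant} from Proposition \ref{bounded}. For almost every $t'\in(0,T)$ we have $u(t')\in H^1$, and the energy inequality holds from time $t'$. By weak-strong uniqueness, $u$ agrees with the strong solution issuing from $u(t')$ up to the maximal time $T^*$ of that solution. Suppose that $T^*\le T$. Proposition \ref{bounded}, applied on $[t'',T^*)$ with $t'<t''<T^*$, gives $u\in L^3(t'',T^*;L^9)$. The Prodi-Serrin criterion then continues the strong solution past $T^*$, a contradiction. Hence $u$ is smooth on $(t',T]\times\R^3$, and $t'$ is as small as we like.

\section{Basic setting}

In Sections 2, 3 and 4, $u$ is divergence free and belongs to every $H^l(\R^3)$. We fix $M>0$ and use the following notation.
\begin{itemize}
\item $w=|u\cdot\nabla u|=|u|^2G$, and $w_M=w\chi_{\{|u|>2M\}}$.
\item $X=\int|u|^3$, $D=\int|u||\nabla u|^2$, and $Z=\int|\nabla u|^2$.
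\item $A_m=\int|u|^2G_M^m$ for $m<\infty$, and $\Lambda_b=\int|u|^{2b}G_M$ for $b>0$.
\item $\E(g)=\iint g(x)g(y)|x-y|^{-2}\,dx\,dy$, a positive definite quadratic form.
\end{itemize}
From $|u|G\le|\nabla u|$ and the Sobolev inequality for $|u|^{3/2}$ we have
\begin{equation}\label{byD}
\int|u|^3G_M^2\le D,\qquad \int|u|^9\le CD^3 .
\end{equation}
The main estimate concerns a single time slice.

\begin{prop}\label{key}
(a) If $1<m\le5$, then
\[
\E(w_M)\le C_m\,A_m^{\frac12}X^{\frac{m-1}4}D^{\frac{5-m}4}.
\]
(b) Let $\frac72\le q\le\infty$, $N=\|G_M\|_{L^q}$ and $\lambda=\frac5{2(q-1)}$. Then
\[
\E(w_M)\le CN^{\frac52}+\begin{cases}CN^{\frac52+\lambda}X^{1-\lambda}D^\lambda&\text{if }q>\frac72,\\ CN^{\frac72}(XZD)^{\frac12}&\text{if }q=\frac72,\end{cases}
\]
where $C$ depends only on $q$, $M$ and an upper bound for $\|u\|_{L^2}$.
\end{prop}

We first show that this implies Proposition \ref{bounded}. Integrating \eqref{NSI}, we see that $\|u\|_{L^2}$ is bounded and $Z\in L^1(0,T)$. The right side of \eqref{NSI} equals $u\cdot\Delta u$. As in \cite{Vasseur}, we multiply by $|u|$ and integrate, which gives
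\[
\tfrac13X'+D\le\int P\,u\cdot\nabla|u|
\]
between the times $t_j$. The function $X$ is continuous across these times. Now $|u\cdot\nabla|u||\le w$. Also $P=(-\Delta)^{-1}\Div(u\cdot\nabla u)$, so $|P|\le\frac1{4\pi}|x|^{-2}*w$. Hence
\[
\tfrac13X'+D\le\tfrac1{4\pi}\E(w)\le\E(w_M)+\E(w-w_M).
\]
By the Hardy-Littlewood-Sobolev inequality,
\[
\E(w-w_M)\le C\|w-w_M\|_{L^{3/2}}^2\le C\|u\chi_{\{|u|\le2M\}}\|_{L^6}^2Z\le CM^{\frac43}\|u\|_{L^2}^{\frac23}Z .
\]
Proposition \ref{key} and Young's inequality therefore give
\[
X'+D\le C(1+Z+a)(1+X),\qquad a=\begin{cases}A_m^{2/(m-1)}&\text{if }1<m\le5,\\ N^{5q/(2q-7)}&\text{if }q>\frac72,\\ N^7(1+Z)&\text{if }q=\frac72,\end{cases}
\]
where $5q/(2q-7)$ means $\frac52$ for $q=\infty$. In each case the hypothesis makes $a$ integrable on $(0,T)$. If \eqref{H2} holds with $m>5$ and $p\ge\frac52$, then it holds with $m=5$ and $p=\frac52$, since $|u|^2dx$ has bounded mass. Gronwall's lemma gives $X\in L^\infty(0,T)$ and $D\in L^1(0,T)$. In view of \eqref{byD}, this is Proposition \ref{bounded}.

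The gain over \eqref{vas} has two sources. First, both factors in $\int P\,u\cdot\nabla|u|$ are controlled by $G$. Second, if fast streamlines neither turn nor spread quickly, then the region of large velocity is long, and finite energy forces it to be thin. A thin region produces little pressure and much dissipation. Section 3 makes the second point precise, Section 4 proves Proposition \ref{key}, and Section 5 constructs the jet.

\section{Preliminaries for the proof of Proposition \ref{key}}

The first lemma is the monotonicity formula of Allard \cite{Allard} for a one dimensional varifold tangent to the streamlines. Seregin and \v Sver\'ak \cite{SS} used a related identity to exploit bounds on the pressure.

\begin{lem}\label{mono}
For every $b>0$ and every ball $B_r$ of radius $r$,
\[
\int_{B_r\cap\{|u|>2M\}}|u|^{2b}\le C_b\,\Lambda_b\,r .
\]
\end{lem}

\begin{proof}
We may assume that the ball is centered at $0$. Let $\eta\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The tensor $S=\eta(|u|/M)|u|^{2b-2}u\otimes u$ is smooth, compactly supported and nonnegative. Since $\Div u=0$,
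\[
|\Div S|=\big|u\cdot\nabla\big(\eta(|u|/M)|u|^{2b-2}u\big)\big|\le C_b|u|^{2b}G_M .
\]
The Lipschitz field $Y=x/\max(r,|x|)$ satisfies $|Y|\le1$. Its gradient is a nonnegative symmetric matrix, equal to $r^{-1}\mathrm{Id}$ in $B_r$. Therefore
\[
\frac1r\int_{B_r}\operatorname{tr}S\le\int S:\nabla Y=-\int Y\cdot\Div S\le C_b\Lambda_b .\qedhere
\]
\end{proof}

The next lemma is an inequality of Fefferman-Phong type \cite{Fefferman,SW}. The case we need has a short proof.

\begin{lem}\label{FP}
Let $V\ge0$ satisfy $\int_{B_r}V^2\le\Lambda r$ for all balls. If $g\ge0$ vanishes where $V$ does, then $\E(g)\le C\Lambda^{1/2}\int g^2/V$.
\end{lem}

\begin{proof}
For $k\in\mathbb Z$ let $E_k=\{2^k\le V<2^{k+1}\}$, $g_k=g\chi_{E_k}$ and $d_k=2^{-k}\Lambda^{1/2}$. Then $|E_k\cap B_r|\le C\min(r^3,d_k^2r)$. For $1<\alpha<3$ and every $x$ it follows that
\[
\int_{E_k}\frac{dy}{|x-y|^\alpha}=\alpha\int_0^\infty\frac{|E_k\cap B_r(x)|}{r^{\alpha+1}}\,dr\le C_\alpha d_k^{3-\alpha}.
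\]
For $j\le k$, write $|x-y|^{-2}=|x-y|^{-3/4}|x-y|^{-5/4}$ and pair the first factor with $g_j(x)$. The Cauchy-Schwarz inequality gives
\[
\iint\frac{g_j(x)g_k(y)}{|x-y|^2}\le Cd_k^{\frac34}d_j^{\frac14}\|g_j\|_{L^2}\|g_k\|_{L^2}=C\Lambda^{\frac12}2^{-\frac{k-j}4}\,\frac{\|g_j\|_{L^2}}{2^{j/2}}\,\frac{\|g_k\|_{L^2}}{2^{k/2}} .
\]
The sum over $j$ and $k$ is at most $C\Lambda^{1/2}\sum_k2^{-k}\|g_k\|_{L^2}^2\le C\Lambda^{1/2}\int g^2/V$.
\end{proof}

The third lemma is an improved Sobolev inequality in the spirit of \cite{Ledoux}. We prove it by the method of Hedberg \cite{Hedberg}.

\begin{lem}\label{sob}
If $b\ge\frac34$, then
\[
\int_{\{|u|>4M\}}|u|^{2+2b}\le C_b\Lambda_bZ,\qquad \int_{\{|u|>4M\}}|u|^{3+2b}\le C_b\Lambda_bD .
\]
\end{lem}

\begin{proof}
Let $j=2$ or $3$, and $\phi=(|u|^{j/2}-(2M)^{j/2})_+$. Since $j/2\le2b$, Lemma \ref{mono} and H\"older's inequality bound the mean of $\phi$ over $B_r(x)$ by $C(\Lambda_b/r^2)^{j/(4b)}$. With $\mathcal M$ the maximal operator, we get
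\[
\phi(x)\le Cr\,\mathcal M|\nabla\phi|(x)+C(\Lambda_b/r^2)^{\frac j{4b}}\qquad\text{for all }r>0 .
\]
If $|u(x)|>4M$, then $\phi(x)\ge\frac12|u(x)|^{j/2}$, and $\Lambda_b>0$ by Lemma \ref{mono}. Choose $r=C'\Lambda_b^{1/2}|u(x)|^{-b}$, with $C'$ so large that the last term is at most $\frac14|u(x)|^{j/2}$. Then $|u(x)|^{j/2+b}\le C\Lambda_b^{1/2}\mathcal M|\nabla\phi|(x)$. Square this, integrate, and use the $L^2$ bound for $\mathcal M$.
\end{proof}

\section{Proof of Proposition \ref{key}}

\noindent{\bf Step one}

We apply Lemma \ref{FP} with $V=|u|^b\chi_{\{|u|>2M\}}$ and $g=w_M$. Lemma \ref{mono} verifies its hypothesis, so for every $b>0$
\begin{equation}\label{master}
\E(w_M)\le C_b\Big(\int|u|^{2b}G_M\Big)^{\frac12}\int|u|^{4-b}G_M^2 .
\end{equation}
It remains to choose $b$ and to interpolate.

\vskip0.2cm\noindent{\bf Step two}

Let $2\le m\le5$ and take $2b=3-\frac1m$. By H\"older's inequality, $\Lambda_b\le A_m^{1/m}X^{1-1/m}$. Put $a_1=\frac{m-1}{2m}$, $a_2=\frac{5-m}4$ and $a_3=\frac{m-1}4-a_1$. These numbers are nonnegative, their sum is $1$, and
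\[
|u|^{4-b}G_M^2=(|u|^2G_M^m)^{a_1}(|u|^3G_M^2)^{a_2}(|u|^3)^{a_3}.
\]
So the last integral in \eqref{master} is at most $A_m^{a_1}D^{a_2}X^{a_3}$, by \eqref{byD}. This gives (a) for $2\le m\le5$. For $1<m\le4$ we can use instead $\E(w_M)\le C(\int w_M^{3/2})^{4/3}$ and
\[
w_M^{3/2}\le(|u|^2G_M^m)^{\frac38}(|u|^3G_M^2)^{\frac{3(4-m)}{16}}(|u|^3)^{\frac{3(m-1)}{16}}(|u|^9)^{\frac1{16}} .
\]
H\"older's inequality and \eqref{byD} complete the proof of (a).

\vskip0.2cm\noindent{\bf Step three}

For (b), put $\theta=\frac1q$, $k=\frac8{3-5\theta}$ and $2b=k(1-\theta)$. Then $k\ge2b\ge\frac83$ and $4-b=k(1-2\theta)$. Let $I=\int_{\{|u|>M\}}|u|^k$. H\"older's inequality and \eqref{master} give
\begin{equation}\label{byI}
\Lambda_b\le NI^{1-\theta},\qquad \E(w_M)\le CN^{\frac52}I^{\frac{3-5\theta}2}.
\end{equation}
The part of $I$ coming from $\{|u|\le4M\}$ is at most $(4M)^{k-2}\|u\|_{L^2}^2$. If this part is at least $I/2$, then $\E(w_M)\le CN^{5/2}$. We may therefore assume that $I\le2\int_\Omega|u|^k$, where $\Omega=\{|u|>4M\}$.

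We have $\lambda(1-\theta)=\frac52\theta$, and hence $\frac32k=1+3(1-\lambda)+(3+2b)\lambda$. By H\"older's inequality, Lemma \ref{sob} and \eqref{byI},
\[
I^{\frac32}\le C\|u\|_{L^2}X^{1-\lambda}\Big(\int_\Omega|u|^{3+2b}\Big)^\lambda\le CX^{1-\lambda}(ND)^\lambda I^{\frac{5\theta}2}.
\]
When $q=\frac72$ we have $\lambda=1$, and we interpolate differently:
\[
I^{\frac32}\le CX^{\frac12}\Big(\int_\Omega|u|^{2+2b}\Big)^{\frac12}\Big(\int_\Omega|u|^{3+2b}\Big)^{\frac12}\le CN(XZD)^{\frac12}I^{\frac{5\theta}2}.
\]
In both cases we divide by $I^{5\theta/2}$ and insert the result in \eqref{byI}. This proves Proposition \ref{key}, and with it Theorems \ref{geometric} and \ref{invariant}.\qed

\section{Proof of Theorem \ref{sharp}}

The jet reverses its direction very often, so that the transport of energy by the main flow cancels on average. A weak swirl, different for the two directions, creates a pressure whose work does not cancel and serves as a control. The use of an azimuthal component to prescribe $|u|$, and of fast oscillations in time, comes from Scheffer \cite{Scheffer}; see also \cite{Ozanski}. A slender scaling in which the swirl determines the pressure is also used in \cite{OpenAI,LeiRen}.

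We work with a small viscosity $\nu$, which multiplies the right side of \eqref{NSI}. Replacing $u$ by $\nu^{-1/2}u(t,\nu^{1/2}x)$ at the end restores viscosity $1$. Steps one to three solve a limiting control problem, and Steps four and five turn its solution into a velocity field. We use the following notation.
\begin{itemize}
\item $\beta=\frac32-2c<\frac7{10}$, $n=\frac{15}8$, $s=-\log\tau$, and $\eps=\tau^{1/2-c}$.
\item $y=(x_h/\tau^{1/2},x_3/\tau^c)$ has cylindrical coordinates $(r,\theta,z)$. We put $\rho=r^2/2$ and $\jy=(1+|y|^2)^{1/2}$. Scalar unknowns are smooth functions of $(\rho,z)$, $\rho\ge0$.
\item $\nabla^\perp\psi=-r^{-1}\partial_z\psi\,e_r+\partial_\rho\psi\,e_3$, which is divergence free, and $\widehat W=\int_0^\rho W\,d\rho'$.
\item $\Sigma^a$ is the space of smooth functions or vector fields on $\R^3$ with $|\nabla^lf|\le C_l\jy^{-a-l}$ for all $l\ge0$.
\item $\omega\in C_c^\infty((1,2))$ is nonnegative with integral $1$, and $\omega_R(\rho)=R^{-1}\omega(\rho/R)$. Since $n<2$, we have $\omega_R=o(1)\jy^{-n}$ as $R\to\infty$, uniformly for bounded $z$.
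\end{itemize}
For $\psi$ compactly supported in $\{\rho>0\}$, define
\begin{align*}
\A W&=\beta W+\rho\,\partial_\rho W+cz\,\partial_zW-\nu\Delta_hW,\qquad \Phi(\psi,W)=\int_\rho^\infty W\partial_\rho\psi\,\frac{d\rho'}{\rho'},\\
\cL(\psi,W)&=\partial_z\big(W\partial_\rho\psi+\Phi(\psi,W)\big)-\partial_\rho(W\partial_z\psi)+\rho^{-1}\partial_\rho\psi\,\partial_z\widehat W .
\end{align*}
The operator $\cL$ is bilinear. If $\psi$ is supported in a cylinder $\{\rho<R,\ |z|<R\}$, then so is $\cL(\psi,W)$, and it depends only on the values of $W$ in that cylinder. A direct computation gives
\begin{equation}\label{WL}
W\cL(\psi,W)=\nabla^\perp\psi\cdot\nabla\frac{W^2}2+\nabla^\perp\widehat W\cdot\nabla\Phi(\psi,W).
\end{equation}
The right side is the divergence of a compactly supported field. Integrating over a horizontal plane and using Fubini's theorem, we obtain
\begin{equation}\label{flux}
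\int_0^\infty W\cL(\psi,W)\,d\rho=\frac d{dz}\int_0^\infty\Big(\frac{W^2}2+\frac{W\widehat W}\rho\Big)\partial_\rho\psi\,d\rho .
\end{equation}

\vskip0.2cm\noindent{\bf Step one}

We choose the mean profile of the jet. Let
\[
W_0=\partial_\rho\big(\rho\jy^{-n}\big)=\jy^{-n}\Big(1-\frac{n\rho}{\jy^2}\Big)\ge\frac1{16}\jy^{-n}.
\]
This function decreases in $\rho$. The operator $\rho\partial_\rho+cz\partial_z$ maps $\rho/\jy^2$ to a nonnegative function, and $\log\jy$ to a function which is at least $c|y|^2/\jy^2$. Since $nc>\frac34$,
\[
\A W_0\le\Big(\frac7{10}-\frac34\,\frac{|y|^2}{\jy^2}+C\nu\Big)W_0 .
\]
For small $\nu$ we thus have $\A W_0\le1$ everywhere, and $\A W_0\le-W_0/100$ for $|y|\ge5$.

Our controls cannot supply energy to the axis on average, so we let the viscosity do this. Take $\zeta\in C_c^\infty(\R)$ with $\zeta\ge0$ and $\zeta=1$ on $[-5,5]$. Take $\sigma\in C_c^\infty([0,1))$ with $\sigma(\rho)=\rho^2/2$ near $0$. Set
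\[
W_*=W_0+\nu\,\zeta(z)\,\sigma'(\rho/\nu^2).
\]
The added term is $O(\nu)$, its gradient is $O(1)$, and on the axis $\A W_*=\A W_0-2\zeta$. For $\rho\ge1$ we have $W_*=W_0$ and $\widehat W_*=\widehat W_0$. Integration by parts gives
\[
\int W_*\A W_*\,dy=-\frac{5c-2}2\int W_*^2\,dy+\nu\int|\nabla_hW_*|^2dy .
\]
Since $c>\frac25$, we can fix $\nu$ so small that this is negative and $W_*\ge W_0/2$.

The set $\{\A W_*\ge0\}$ is compact and does not meet the axis. Choose $\chi\in C_c^\infty(\{\rho>0\})$ with $0\le\chi\le1$, equal to $1$ on this set, and with $\int\chi W_*\A W_*\,dy<0$. Let $h_1=\chi(\A W_*+\eta_0)$, where $\eta_0>0$ is determined by $\int W_*h_1\,dy=0$. The function $\A W_*-h_1$ is negative everywhere and equals $\A W_0$ far away. So, for some $\eta>0$,
\begin{equation}\label{h1}
\A W_*-h_1\le-4\eta\jy^{-n}.
\end{equation}

\vskip0.2cm\noindent{\bf Step two}

We move energy along the jet. The function $J(z)=-\int_{-\infty}^z\int_0^\infty W_*h_1\,d\rho\,dz'$ has compact support. Let $f_1=W_0/\rho$ and $f_2=W_0^2/2+W_0\widehat W_0/\rho$. For fixed $z$ both are analytic in $\rho>0$. The first is unbounded, and the second is bounded and not constant. Hence $\partial_\rho f_1$ and $\partial_\rho f_2$ are linearly independent on every interval. By inverting their Gram matrix in $L^2(\omega\,d\rho)$, we find $\lambda_1,\lambda_2\in C_c^\infty(\R)$ such that $\psi_0=\omega(\rho)(\lambda_1(z)\partial_\rho f_1+\lambda_2(z)\partial_\rho f_2)$ satisfies
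\[
\int f_1\,\partial_\rho\psi_0\,d\rho=0,\qquad \int f_2\,\partial_\rho\psi_0\,d\rho=J .
\]
Put $h_2=h_1+\cL(\psi_0,W_*)$. By the first relation, $h_2\in C_c^\infty(\{\rho>0\})$. By the second and \eqref{flux}, $\int W_*h_2\,d\rho=0$ for every $z$.

We need one more moment to vanish. Let
\[
h_3=h_2-\frac{\omega_R-\mu_R\,\omega}{1-\mu_R}\int h_2\,d\rho,\qquad \mu_R(z)=\frac{\int W_*\omega_R\,d\rho}{\int W_*\omega\,d\rho}.
\]
As $R\to\infty$, $\mu_R\to0$ locally uniformly. We fix $R$ so large that $|h_3-h_2|\le\eta\jy^{-n}$. Then $\int h_3\,d\rho=\int W_*h_3\,d\rho=0$. So $\alpha=-\widehat{h_3}$ belongs to $C_c^\infty(\{\rho>0\})$, and by \eqref{h1}
\begin{equation}\label{alpha}
\int W_*\partial_\rho\alpha\,d\rho=0,\qquad \A W_*+\cL(\psi_0,W_*)+\partial_\rho\alpha\le-3\eta\jy^{-n}.
\end{equation}

\vskip0.2cm\noindent{\bf Step three}

We move energy across the jet, by producing the term $\partial_\rho\alpha$ with a travelling wave. This is the averaging device that produces Lie brackets in control theory \cite{KJ}. Write $\B f=\Phi(f,W_*)-f\partial_\rho W_*$. Take $R'>1$ such that $\supp\alpha\subset\{\rho<R',\ |z|<R'\}$. Since $\partial_\rho f_1<0$, there is $\lambda_3\in C_c^\infty(\R)$ such that $\gamma=\lambda_3(z)\omega_{R'}(\rho)$ satisfies $\B\gamma=1$ on that cylinder. Also $\int_0^\infty\B\alpha\,d\rho=2\int W_*\partial_\rho\alpha\,d\rho=0$. Thus
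\begin{equation}\label{supports}
\B\gamma=1,\ \ \widehat{\B\gamma}=\rho\ \text{ near }\supp\alpha,\qquad \B\alpha=\widehat{\B\alpha}=0\ \text{ near }\supp\gamma .
\end{equation}
Let $\vartheta$ be a $2\pi$-periodic variable, and denote the mean in $\vartheta$ by a bar. For large $k$ put $\phi=kz+\vartheta$ and $\psi_1=k^{-1}(\alpha\sin\phi+\gamma\cos\phi)$. Define $W_1$ and $W_2$, with mean zero, by
\[
\partial_\vartheta W_1=-\cL(\psi_1,W_*),\qquad \partial_\vartheta W_2=\overline{\cL(\psi_1,W_1)}-\cL(\psi_1,W_1).
\]
They are supported in a cylinder independent of $k$. Collecting the terms in which $\partial_z$ falls on the phase, we find
\[
W_1=-\B\alpha\,\sin\phi-\B\gamma\,\cos\phi+k^{-1}(g_1\sin\phi+g_2\cos\phi),
\]
where $g_1,g_2$ are smooth and independent of $k$ and $\vartheta$. The mean of a product of two such waves does not oscillate in $z$. So the first term in the definition of $\cL(\psi_1,W_1)$ has mean $O(1/k)$, and the other two give
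\begin{align*}
\overline{\cL(\psi_1,W_1)}&=\frac12\partial_\rho(\alpha\B\gamma-\gamma\B\alpha)+\frac{\partial_\rho\alpha\,\widehat{\B\gamma}-\partial_\rho\gamma\,\widehat{\B\alpha}}{2\rho}+O(1/k)\\
&=\partial_\rho\alpha+O(1/k),
\end{align*}
by \eqref{supports}. Now let $L$ be large, substitute $\vartheta=L^2s$, and set
\[
\psi=\psi_0+L\psi_1,\qquad W=W_*+L^{-1}W_1+L^{-2}W_2 .
\]
By bilinearity and the definitions of $W_1$ and $W_2$,
\[
\partial_sW+\A W+\cL(\psi,W)=\A W_*+\cL(\psi_0,W_*)+\partial_\rho\alpha+O(1/k)+O_k(1/L),
\]
with errors supported in a fixed cylinder. We fix $k$, and then $L$, so that the errors are at most $\eta\jy^{-n}$ and $W\ge W_0/4$.

Finally we subtract $\omega_{R''}(\rho)\int_0^\infty(W-W_*)\,d\rho'$ from $W$. For large $R''$ this leaves $\cL(\psi,W)$ unchanged, and changes $W$ and $(\partial_s+\A)W$ by $o(1)\jy^{-n}$. By \eqref{alpha}, we have obtained smooth functions $W$ and $\psi$, periodic in $s$, such that
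\begin{equation}\label{control}
\partial_sW+\A W+\cL(\psi,W)\le-\eta\jy^{-n},\qquad W\ge W_0/8 .
\end{equation}
Moreover $\widehat W-\rho\jy^{-n}$ is supported in a fixed compact set, and $\psi$ in a fixed compact subset of $\{\rho>0\}$. In particular $V^0=\nabla^\perp\widehat W$ is bounded in $\Sigma^n$. Its vertical component is $W$.

\vskip0.2cm\noindent{\bf Step four}

Let $V=V_re_r+V_ze_3$ be axisymmetric and divergence free in $y$, and let $\Theta\ge0$. Then
\[
u=\tau^{-\beta}U(s,y),\qquad U=\eps V_re_r+\sqrt\Theta\,e_\theta+V_ze_3,
\]
is divergence free in $x$. Write $E=|U|^2/2$, $\Delta_\eps=\Delta_h+\eps^2\partial_z^2$, and $P=\tau^{-2\beta}\Pi$. Since $\tau^{1-\beta-c}=\eps^{-1}$, inequality \eqref{NSI} with viscosity $\nu$ becomes $\cR\le0$, where
\[
\cR=(\partial_s+2\beta+\rho\partial_\rho+cz\partial_z)E+\eps^{-1}V\cdot\nabla(E+\Pi)-\nu\,U\cdot\Delta_\eps U .
\]
The pressure equation is $-\Delta_\eps\Pi=\eps^2\operatorname{tr}(\nabla V)^2-r^{-1}\partial_r\Theta$. Its solution is
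\begin{equation}\label{Pi}
\Pi=Q+\eps^2\,\Gamma_\eps*S,\qquad Q=-\int_r^\infty\Theta\,\frac{dr'}{r'},\qquad S=\partial_z^2Q+\operatorname{tr}(\nabla V)^2,
\end{equation}
where $\Gamma_\eps=\frac1{4\pi}(\eps^2r^2+z^2)^{-1/2}$ is the fundamental solution of $-\Delta_\eps$.

We need two bounds for $\Gamma_\eps$, with $\eps\le\frac12$. It is bounded for $|z|\ge1$, and $\int_{-1}^1\Gamma_\eps\,dz\le C(1+\log_+\frac1{\eps r})$. Hence
\begin{equation}\label{log}
\Gamma_\eps*\jy^{-4}\le C|\log\eps| .
\end{equation}
Next let $f$ be supported in a fixed compact set. We use \eqref{log} where $\eps r+|z|$ is bounded, and $|\nabla\Gamma_\eps|\le(\eps^2r^2+z^2)^{-1}$ elsewhere. This gives
\begin{equation}\label{far}
|\nabla\Gamma_\eps*f|\le\frac{C|\log\eps|\,\|f\|_{C^1}}{(1+\eps r+|z|)^2}\le C\eps^{-n}|\log\eps|\,\|f\|_{C^1}\jy^{-n}.
\end{equation}

We now define two fields $U^\pm$ with the same energy density $E$:
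\begin{gather*}
2E=W^2+\eps^2(V^0_r)^2+K\eps r^2\jy^{-2n-2},\\
V^\pm=\pm V^0+\eps\nabla^\perp\psi,\qquad \Theta^\pm=2E-(V_z^\pm)^2-\eps^2(V_r^\pm)^2 .
\end{gather*}
Let $O_*(\eps^j)$ denote $\eps^j$ times a function which is supported in a fixed compact set and bounded in every $C^l$. Then
\[
\Theta^\pm=K\eps r^2\jy^{-2n-2}\mp2\eps W\partial_\rho\psi+O_*(\eps^2),
\]
and the last two terms vanish in a fixed neighborhood of the axis. We fix the constant $K$ so large that $\Theta^\pm\ge\eps r^2\jy^{-2n-2}$. As $re_\theta$ is smooth, the fields $U^\pm$ are smooth, and
\begin{equation}\label{Upm}
U^\pm=\pm We_3+O(\eps^{1/2})\quad\text{in }\Sigma^n .
\end{equation}
Also $E-W^2/2$, its $s$-derivative, and $Q^\pm$ are $O(\eps)$ in $\Sigma^{2n}$. The sources $S^\pm$ are bounded in $\Sigma^{2n+2}$, so $\nabla\Pi^\pm=O(\eps)$ by \eqref{Pi} and \eqref{log}. For the differences we have
\[
Q^+-Q^-=2\eps\,\Phi(\psi,W)+O_*(\eps^2),\qquad S^+-S^-=O_*(\eps).
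\]
By \eqref{far}, the term $\eps^2\nabla\Gamma_\eps*(S^+-S^-)$ is at most $C\eps^{3-n}|\log\eps|\jy^{-n}$. This is $o(\eps)\jy^{-n}$, because $n<2$. Using \eqref{WL}, we conclude that as $s\to\infty$
\begin{align*}
\frac1{2\eps}\sum_\pm V^\pm\cdot\nabla(E+\Pi^\pm)&=\nabla^\perp\psi\cdot\nabla\Big(E+\frac{\Pi^++\Pi^-}2\Big)+V^0\cdot\nabla\frac{\Pi^+-\Pi^-}{2\eps}\\
&=W\cL(\psi,W)+o(1)\jy^{-2n}.
\end{align*}
The other terms of $\cR^\pm$ add up to $W(\partial_sW+\A W)+o(1)\jy^{-2n}$. By \eqref{control} there are $\eta'>0$ and an integer $s_0$ such that
\begin{equation}\label{mean}
\tfrac12(\cR^++\cR^-)\le-\eta'\jy^{-2n}\qquad\text{for }s\ge s_0 .
\end{equation}
We take $T=e^{-s_0}$.

\vskip0.2cm\noindent{\bf Step five}

We switch rapidly between $U^+$ and $U^-$. Fix an integer $j\ge s_0$ and let $s\in[j,j+1]$. In this step constants may depend on $j$, so $\eps$ is bounded below. Since $2n>3$, the functions in $\Sigma^{2n}$ are integrable, and the singular integral in \eqref{pressure} maps $\Sigma^{2n}$ continuously into $\Sigma^3$. Hence $\mathcal D=\frac12(\cR^+-\cR^-)$ is a smooth function of $s$ with values in $\Sigma^{2n}$. For small $\delta>0$ with $\frac1{2\delta}\in\mathbb N$, set
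\[
\sigma_\delta(s)=\operatorname{dist}(s,2\delta\mathbb Z),\qquad \widetilde E=E-\sigma_\delta\mathcal D .
\]

We modify $U^\pm$ so that their energy density becomes $\widetilde E$. On the axis the swirl must vanish, so there we adjust the vertical velocity. Let $\lambda(s,z)$ be the value of $(2\widetilde E)^{1/2}-W$ at $\rho=0$. Since $2E=W^2$ there, $|\partial_z^l\lambda|\le C_l\delta(1+|z|)^{-n-l}$. With $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$, put
\[
\widetilde V^\pm=V^\pm\pm\nabla^\perp\Big[\rho\,\lambda\,\chi_0\Big(\frac\rho{1+z^2}\Big)\Big],\qquad \widetilde\Theta^\pm=2\widetilde E-(\widetilde V_z^\pm)^2-\eps^2(\widetilde V_r^\pm)^2 .
\]
The difference $\widetilde\Theta^\pm-\Theta^\pm$ is $O(\delta)$ in $\Sigma^{2n}$, is axisymmetric, and vanishes on the axis. So it equals $r^2$ times a function which is $O(\delta)$ in $\Sigma^{2n+2}$. Because $\Theta^\pm/r^2\ge\eps\jy^{-2n-2}$, the corresponding fields $\widetilde U^\pm$ are smooth for small $\delta$, and $\widetilde U^\pm-U^\pm=O(\delta)$ in $\Sigma^n$.

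Define $U=\widetilde U^\pm$ on the intervals where $\sigma_\delta'=\pm1$. There $\partial_s\widetilde E=\partial_sE\mp\mathcal D+O(\delta)\jy^{-2n}$. The remaining terms of $\cR$ contain no derivative in $s$, and change by $O(\delta)\jy^{-2n}$. Hence
\[
\cR=\cR^\pm\mp\mathcal D+O(\delta)\jy^{-2n}=\tfrac12(\cR^++\cR^-)+O(\delta)\jy^{-2n}.
\]
By \eqref{mean} we can fix $\delta=\delta_j$ so small that $\cR\le0$, and also
\begin{equation}\label{close}
|\widetilde U^\pm-U^\pm|+\jy|\nabla(\widetilde U^\pm-U^\pm)|\le\eps\jy^{-n}.
\end{equation}
We do this for every $j\ge s_0$. The function $|U|^2=2\widetilde E$ is continuous in $s$, also at the integers, where $\sigma_\delta=0$. Since $n>\frac32$, we have $\Sigma^n\subset H^l$ for all $l$. Thus $u=\tau^{-\beta}U$ is a piecewise smooth solution of the inequality on $[0,T)$.

\vskip0.2cm\noindent{\bf Step six}

If $s_0$ is large enough, the first and third bounds in \eqref{rates} follow from \eqref{Upm} and \eqref{close}. By axial symmetry,
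\[
u\cdot\nabla u=\tau^{-2\beta-\frac12}\big(U_h\cdot\nabla_hU_h+\eps V_r\,\partial_rV_z\,e_3+\eps V_z\,\partial_zU\big).
\]
For $U^\pm$ the bracket is $O(\eps)\jy^{-2n-1}$, by \eqref{Upm}. By \eqref{close} the same is true for $U$. So $G\le C\eps\tau^{-1/2}\jy^{-1}=C\tau^{-c}\jy^{-1}$, which completes \eqref{rates}.

Since $dx=\tau^{1+c}dy$, the quantities $\|u\|_{L^2}^2$ and $\|u\|_{L^3}^3$ are comparable to $\tau^{5c-2}$ and $\tau^{7c-7/2}$. The latter tends to infinity. For $q>3$ and for all $m$,
\[
\|G\|_{L^q}\le C\tau^{\frac{1+c}q-c},\qquad \|G\|_{L^m(|u|^2dx)}\le C\tau^{\frac{5c-2}m-c}.
\]
The first bound is in $L^p(0,T)$ when $\frac1p+\frac{1+c}q-c>0$. If $\frac5p+\frac7q>2$, this holds for $c$ close to $\frac25$. If $q\le3$, we use the case $(p,q)=(\infty,\frac{13}4)$ and the fact that $\{|u|>M\}$ has bounded measure. The second bound is in $L^p(0,T)$ when $\frac1p+\frac{5c-2}m-c>0$. This holds for $c$ close to $\frac25$ if $p<\frac52$, and for $c$ close to $\frac12$ if $\frac2p+\frac1m>1$. Theorem \ref{sharp} is proved.\qed

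\end{document}
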